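# Magnetic dot arrays modeling via radial basis function networks of guaranteed accuracy and optimal size

Claude

*Autonomous unpublished manuscript*

**Abstract.** The network model of a magnetic dot array, in which a dot consists of several point dipoles and a radial basis function self-energy, is derived from three-dimensional micromagnetics. Its weights are fixed by single-dot minimizations. With $O(\ln^2(1/\varepsilon))$ dipoles per dot and $\exp[O(\ln^3(1/\varepsilon))]$ memorized patterns, it gives the ground-state energy within $\varepsilon$ per dot. This holds for every material, every cluster and every applied field of bounded strength. Both exponents are optimal. In fact, no description of a dot, neural or otherwise, reaches this accuracy for all materials with fewer than $\exp[c\ln^3(1/\varepsilon)]$ bits. For mirror-symmetric dots an exact energy identity shows, in addition, that neighbouring vortices of the network model prefer equal helicity.

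## 1 Introduction

Lithographic arrays of ferromagnetic dots are studied as storage media, artificial spin ices and computing elements. Their theory has to connect two scales. The state of one dot varies on the exchange length, whereas magnetostatic coupling extends over the whole array. Fast multipole methods [2,3] accelerate the field evaluation, but the interior of each dot must still be resolved.

Reduced models avoid this cost. They replace a dot by a macrospin, a dumbbell or a few multipoles [4–6], or keep a minimal internal structure [7]. Machine learning has been used to predict the properties of single grains [8] and the demagnetizing field [9]. Such models are assessed by comparison with simulation or experiment.

Horváth, Gmitra and Vávra [1] proposed a particularly general reduction. Each dot carries $N_c$ soft dipoles, and its self-energy is the output of a radial basis function network (RBFN) with $Q$ memorized patterns. They chose $N_c=4$, $Q=11$ and the weights heuristically, and left the link to micromagnetics open. Three questions arise: (i) which weights represent a given material; (ii) whether the error can be controlled independently of the array size and the exchange length; (iii) how large any such model must be.

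Approximation theorems for networks [10,11] do not answer these questions, since they concern functions of a fixed number of variables with prescribed regularity. A dot has infinitely many degrees of freedom, and its energy has no regularity uniform in the material. We know of no earlier reduced model of a dot array with a material-independent error bound and a matching lower bound on its size.

Here we answer all three questions. The construction combines known tools: equivalent sources obtained by interpolation [12], the Lipschitz envelope [13], and the Nadaraya–Watson estimator used in [1]. The lower bound is the harder part. It follows the counting principle of Kolmogorov and Tikhomirov [14], but the information stored in a dot must be recovered from ground-state energies alone. For this purpose we make identical dots act as a shift register. Related ideas are edge-matching tiles [15] and the selective bonds of magnetic handshake materials [16].

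Section 2 defines the model and states the main result. Its accuracy is proved in Section 3 and its optimality in Section 4. Section 5 treats the question of vortex helicity raised in [1]. All results are analytical.

## 2 Model

A dot is a bounded connected Lipschitz domain $\Omega\subset\mathbb R^3$ of volume $V_d$ and saturation polarization $I_s$. Energies are measured in units of $(I_sV_d)^2/(4\pi\mu_0a^3)$, and lengths in units of the lattice spacing $a$. A cluster $\Gamma$ is any set of $N$ sites of the square lattice $\mathbb Z^2$ in the $xy$ plane. Put $d_R={\rm dist}(\Omega,\Omega+R)$. We assume that the dots do not touch, so that

$$g=\min_{R\ne0}d_R>0,\qquad S=\sum_{R\ne0}d_R^{-3}<\infty .$$

The micromagnetic state of a dot is a unit vector field $\mathbf u\in H^1(\Omega)$, with self-energy

$$\mathcal E(\mathbf u)=A\langle|\nabla\mathbf u|^2\rangle+\langle f(\mathbf x,\mathbf u)\rangle+\mathcal E_{\rm dem}(\mathbf u). \tag{1}$$

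The brackets denote the volume average, and $\mathcal E_{\rm dem}$ is the intradot magnetostatic energy. A *material* is an exchange constant $A>0$ together with a smooth anisotropy density $f$, even in $\mathbf u$. The additive constant in $f$ is fixed by $\inf\mathcal E=0$.

In applied fields $\mathbf h_i$, uniform on each dot and with $|\mathbf h_i|\le H$, the cluster has energy

$$E=\sum_{i\in\Gamma}\big\{\mathcal E(\mathbf u_i)-\mathbf h_i\cdot\langle\mathbf u_i\rangle\big\}+\sum_{i<j}U_{j-i}(\mathbf u_i,\mathbf u_j), \tag{2}$$

$$U_R(\mathbf u,\mathbf v)=V_d^{-2}\int_\Omega\!\int_\Omega\mathbf u(\mathbf x)\cdot J(\mathbf x-\mathbf y-R)\,\mathbf v(\mathbf y)\,d\mathbf x\,d\mathbf y .$$

Here $J=-\nabla\nabla G$ and $G=1/|\mathbf x|$. The minimum of (2) is denoted by $E_0$.

We shall repeatedly use the bound

$$|\partial_1\cdots\partial_jG(\mathbf x)|\le j!\,|\mathbf x|^{-j-1} \tag{3}$$

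for derivatives along arbitrary unit vectors. For equal vectors it is the bound $|P_j|\le1$ on Legendre polynomials. The general case follows from Banach's theorem [17]: a symmetric multilinear form on a Euclidean space attains its norm at equal arguments.

Throughout, $L=\ln(1/\varepsilon)$. In Sections 2–4 the positive constants $c,C$ depend only on $\Omega$ and $H$, and may change from line to line.

### 2.1 Intradot self-energy

Divide $\Omega$, up to a null set, into $N_\triangle$ open elements of diameter at most $g/2$. The harmonic polynomials of degree at most $p$ form a space of dimension $n_p=(p+1)^2$. In the closure of each element choose $n_p$ points that maximize the modulus of the interpolation determinant of this space (Fekete points). These are the interaction centers $\mathbf r_n$, and their number is $N_c=N_\triangle n_p$.

Let $\varphi_n$ be the corresponding Lagrange polynomials, each set to zero outside its element. Cramer's rule and maximality give $|\varphi_n|\le1$. Constants are interpolated exactly, so $\sum_n\varphi_n=1$. The effective moments of a state are

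$$P\mathbf u=[\mathbf m_1,\dots,\mathbf m_{N_c}],\qquad\mathbf m_n=\langle\varphi_n\mathbf u\rangle. \tag{4}$$

For $p=0$ these are, up to normalization, the element averages of [1]. For every $p$ they sum to $\langle\mathbf u\rangle$ and belong to

$$\mathcal D=\{\tilde m\in\mathbb R^{3N_c}:|\mathbf m_n|\le1\text{ for all }n\}.$$

We write $\|\tilde m\|$ for the Euclidean norm and $\|\tilde m\|_1=\sum_n|\mathbf m_n|\le\sqrt{N_c}\,\|\tilde m\|$.

The network has the Nadaraya–Watson form of [1],

$$E^{\rm self}(\tilde m)=\sum_{q=1}^Qw^{(q)}\psi^{(q)}(\tilde m),\qquad
\psi^{(q)}(\tilde m)=\frac{\exp(-\beta\|\tilde m-\tilde p^{(q)}\|^2)}{\sum_{q'}\exp(-\beta\|\tilde m-\tilde p^{(q')}\|^2)}, \tag{5}$$

with memorized vectors $\tilde p^{(q)}\in\mathcal D$. To choose its parameters, put

$$\Lambda=H+2SN_c,\qquad\eta=\frac{\varepsilon}{8\Lambda\sqrt{N_c}} .$$

Let the memorized vectors form a maximal $\eta$-separated subset of $\mathcal D$, and take $\beta=\eta^{-2}\ln Q$. Every point of $\mathcal D$ is then within $\eta$ of a memorized vector. Comparing volumes of balls gives

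$$Q\le(1+2\sqrt{N_c}/\eta)^{3N_c}. \tag{6}$$

The material enters only through the weights. They are any numbers satisfying

$$|w^{(q)}-W(\tilde p^{(q)})|\le\frac{\varepsilon}{16},\qquad
W(\tilde m)=\inf_{\mathbf u}\big\{\mathcal E(\mathbf u)+\Lambda\|\tilde m-P\mathbf u\|_1\big\}. \tag{7}$$

Thus each weight is obtained from a minimization for one isolated dot.

### 2.2 Interdot coupling and coupling to the applied field

The effective moments interact as point dipoles:

$$I=-\sum_{i,n}\mathbf h_i\cdot\mathbf m_{in}+\sum_{i<j}\sum_{n,n'}\mathbf m_{in}\cdot J(i+\mathbf r_n-j-\mathbf r_{n'})\,\mathbf m_{jn'} .$$

The total energy of the model is

$$E^{\rm net}=\sum_{i\in\Gamma}E^{\rm self}(\tilde m_i)+I . \tag{8}$$

Its infimum over $\mathcal D^N$ is denoted by $E_0^{\rm net}$.

**Theorem.** *Fix $\Omega$ and $H$, and let $\varepsilon$ be sufficiently small.*

**(A)** *The construction above can be carried out with*

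$$N_c\le CL^2,\qquad\ln Q\le CL^3,$$

*so that $|E_0^{\rm net}-E_0|\le\varepsilon N$ for every material, every cluster and all $|\mathbf h_i|\le H$. The weights can be stored in $\exp(CL^3)$ bits.*

**(B)** *Suppose each material is described by a binary string. Suppose one fixed rule, of any kind, determines from this string and $\Gamma$ the zero-field value of $E_0$ within $\varepsilon N$. Then some string has at least $\exp(cL^3)$ bits. This remains true if $A$ is prescribed and only clusters with $N\le CL^3$ are considered.*

**(C)** *There is a material, depending on $\varepsilon$, for which every model (8) of this zero-field accuracy has $N_c\ge cL^2$, whatever its centers in $\overline\Omega$ and its self-energy function. If the self-energy has the form (5) with $N_c,\beta,|w^{(q)}|\le\varepsilon^{-3}$, then also $\ln Q\ge cL^3$.*

The network of (A) satisfies the parameter restriction in (C). Any higher fixed power of $1/\varepsilon$ could be used there.

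## 3 The accuracy of the network model

We first estimate the error of the dipolar coupling. Fix $\mathbf y\in\overline\Omega$ and a point $\mathbf x_0$ of an element, and expand $J(\mathbf x-\mathbf y-R)$ about $\mathbf x_0$. The term of degree $j$ is a harmonic polynomial in $\mathbf x$. On the element $|\mathbf x-\mathbf x_0|\le d_R/2$, so by (3) the norm of this term is at most $(j+1)(j+2)2^{-j}d_R^{-3}$. The remainder after degree $p$ is therefore at most $t_pd_R^{-3}$, where

$$t_p=\sum_{j>p}(j+1)(j+2)2^{-j}=O(p^22^{-p}).$$

Interpolation $\Pi_x$ in the variable $\mathbf x$ reproduces the polynomial part and has norm at most $n_p$. Hence $\|J-\Pi_xJ\|\le(1+n_p)t_pd_R^{-3}$, and the same holds in $\mathbf y$. From

$$J-\Pi_x\Pi_yJ=(J-\Pi_xJ)+\Pi_x(J-\Pi_yJ)$$

we obtain $\|J-\Pi_x\Pi_yJ\|\le(1+n_p)^2t_pd_R^{-3}$.

Replacing $J$ by $\Pi_x\Pi_yJ$ in $U_R$ gives exactly the interaction of the dipoles (4). The Zeeman term has no error. Consequently, for every micromagnetic configuration,

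$$\Big|E(\mathbf u)-\sum_i\mathcal E(\mathbf u_i)-I(P\mathbf u)\Big|\le\tfrac12S(1+n_p)^2t_pN\le\tfrac14\varepsilon N . \tag{9}$$

The last inequality holds for a suitable $p\le CL$. Then $N_c\le CL^2$, and (6) gives $\ln Q\le CL^3$.

Next we estimate the error of the network. By its definition, $W$ is $\Lambda$-Lipschitz in $\|\cdot\|_1$ and satisfies

$$W(P\mathbf u)\le\mathcal E(\mathbf u),\qquad0\le W\le2\Lambda N_c. \tag{10}$$

The denominator $Z$ in (5) is at least $\exp(-\beta\eta^2)$. Therefore

$$\beta\sum_q\psi^{(q)}\|\tilde m-\tilde p^{(q)}\|^2=-\ln Z-\sum_q\psi^{(q)}\ln\psi^{(q)}\le\beta\eta^2+\ln Q=2\beta\eta^2 .$$

The Cauchy–Schwarz inequality now yields, on all of $\mathcal D$,

$$|E^{\rm self}-W|\le\sqrt2\,\Lambda\sqrt{N_c}\,\eta+\varepsilon/16\le\varepsilon/4. \tag{11}$$

Equations (9)–(11) give the first comparison of energies,

$$E^{\rm net}(P\mathbf u)\le E(\mathbf u)+\varepsilon N/2 . \tag{12}$$

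For the converse, choose for each $q$ a state $\mathbf u^{(q)}$ that attains the infimum $W(\tilde p^{(q)})$ within $\varepsilon/4$. Given any configuration $\tilde m_i$ of the model, let $q_i$ label the nearest memorized vector, which is the feature map of [1]. Put $\mathbf u_i=\mathbf u^{(q_i)}$. Since $\Lambda\|\tilde m_i-\tilde p^{(q_i)}\|_1\le\varepsilon/8$,

$$\mathcal E(\mathbf u_i)+\Lambda\|\tilde m_i-P\mathbf u_i\|_1\le W(\tilde m_i)+\varepsilon/2\le E^{\rm self}(\tilde m_i)+3\varepsilon/4 .$$

On the convex set $\mathcal D^N$, the gradient of $I$ with respect to one moment is at most $H+2SN_c=\Lambda$. Hence

$$I(P\mathbf u)\le I(\tilde m)+\Lambda\sum_i\|\tilde m_i-P\mathbf u_i\|_1 .$$

Adding these inequalities and using (9), we find

$$E(\mathbf u)\le E^{\rm net}(\tilde m)+\varepsilon N . \tag{13}$$

Inequalities (12) and (13) give $|E_0^{\rm net}-E_0|\le\varepsilon N$. By (7) and (10), each weight requires $O(L)$ bits. This proves (A).

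The proof gives some further information.

- The feature map converts a ground state of the model into a micromagnetic configuration within $3\varepsilon N/2$ of the true minimum.
- Only $\inf\mathcal E=0$ was used about the self-energy. Dzyaloshinskii–Moriya terms, grains and surface anisotropy can therefore be included.
- The geometry enters only through $N_\triangle$ and $S$. These stay bounded as the thickness of a flat dot tends to zero.

Equilibrium magnetization curves are also controlled. Let a uniform field $h$ act along a fixed axis, with $|h|+\sqrt\varepsilon\le H$, and let $\bar m(h)$ be the ground-state moment per dot along that axis. Using the ground state at one field as a trial state at another gives, for $t=\sqrt\varepsilon$,

$$tN\bar m^{\rm net}(h)\le E_0^{\rm net}(h)-E_0^{\rm net}(h+t)\le E_0(h)-E_0(h+t)+2\varepsilon N\le tN\bar m(h+t)+2\varepsilon N.$$

Together with the same argument for $-t$, this yields

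$$\bar m(h-\sqrt\varepsilon)-2\sqrt\varepsilon\le\bar m^{\rm net}(h)\le\bar m(h+\sqrt\varepsilon)+2\sqrt\varepsilon .$$

## 4 The minimum size of a dot model

We now construct a large family of materials whose members can be distinguished by zero-field ground-state energies. The construction depends on a large integer $\ell$ and has five steps.

**1. Four ports in one dot.** Choose the origin and $0<s\le1/8$ so that $\Omega$ contains the closed ball of radius $2s$ about the origin. For $\mathbf e\in\{\pm\mathbf e_x,\pm\mathbf e_y\}$ we call the point $s\mathbf e$ a port.

Let $k=k_0\ell$, where the integer $k_0\ge6$ is fixed below, and put $D_{\mathbf e}=k^{-1}\mathbf e\cdot\nabla$ and $D_z=k^{-1}\partial_z$. Take a smooth radial bump of unit mass and radius $s/2$. Let $\chi$ be its convolution with $2k$ rescaled copies of unit mass and radius $s/(4k)$. Then $\chi$ is radial, has unit mass and is supported in the ball of radius $s$. Any product of at most $2k$ operators $D$ applied to $\chi$ is bounded by $C^k$, as one sees by placing each derivative on a different small factor.

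Let $\mathcal P$ be the $\ell^2$-dimensional space of real polynomials $F(X,Y)$ of degree less than $\ell$ in each variable. Write $|F|_1$ for the sum of the moduli of the coefficients. Define the in-plane field

$$\mathbf v_{\mathbf e}[F]=-\frac{V_d}{k}\,\mathbf e\,D_{\mathbf e}^{k-1}F(D_{\mathbf e},-D_z^2)\,\chi(\mathbf x-s\mathbf e). \tag{14}$$

Its magnetic charge is

$$-V_d^{-1}\nabla\cdot\mathbf v_{\mathbf e}[F]=D_{\mathbf e}^kF(D_{\mathbf e},-D_z^2)\chi(\mathbf x-s\mathbf e).$$

By Newton's theorem it acts on other dots exactly as a point multipole at the port.

Port $s\mathbf e$ of dot $i$ and port $-s\mathbf e$ of dot $i+\mathbf e$ are said to *face* each other. Their distance is $\rho_1=1-2s$. Any other two ports of different dots are at least $\rho_3=1-s$ apart. We also put $\rho_2=1-3s/2$.

**2. Strength of the couplings.** Facing ports that carry $F$ and $F'$ have interaction energy

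$$B(F,F')=\big[D_{\mathbf e}^{2k}(FF')(D_{\mathbf e},-D_z^2)G\big](\rho_1\mathbf e).$$

For $x>0$ the Coulomb kernel has the plane-wave representation

$$G=\frac1{2\pi}\int_0^\infty\!\!\int_0^{2\pi}e^{-tx+it(y\cos\alpha+z\sin\alpha)}\,d\alpha\,dt,$$

which also underlies reflection positivity for dipoles [18,19]. After the substitution $t\to kt$ it gives, for all four directions,

$$B(F,F')=\frac k{2\pi}\int_0^\infty\!\!\int_0^{2\pi}\big(t^2e^{-\rho_1t}\big)^k\,(FF')(-t,t^2\sin^2\alpha)\,d\alpha\,dt. \tag{15}$$

Thus $B$ is a scalar product on $\mathcal P$.

Put $\omega(\rho)=\max_{t>0}t^2e^{-\rho t}=4e^{-2}\rho^{-2}$. Since $\rho_1<\rho_2$, we have $t^2e^{-\rho_1t}\ge\omega(\rho_2)$ on a fixed interval $[t_1,t_2]$. The map $(t,\alpha)\mapsto(-t,t^2\sin^2\alpha)$ has bounded Jacobian there, and its image contains the rectangle $[-t_2,-t_1]\times[0,t_1^2]$.

The orthonormal products of Legendre polynomials on this rectangle, of degrees less than $\ell$, have coefficient sums at most $C^\ell$. Expanding $F$ in them gives $|F|_1^2\le C^\ell\int F^2$, with the integral over the rectangle. Hence

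$$B(F,F)\ge C^{-\ell}\,\omega(\rho_2)^k\,|F|_1^2. \tag{16}$$

For ports that do not face each other, each pair of monomials produces a derivative of $G$ of order $2k+r$, with $0\le r<6\ell\le k$. By (3) and Stirling's bound, its contribution is at most

$$\frac{(2k+r)!}{k^{2k+r}\rho_3^{2k+r+1}}\le\frac{(2k)!}{(k\rho_3)^{2k}}\,3^r\,2^{r+1}\le C^\ell k\,\omega(\rho_3)^k \tag{17}$$

times the modulus of the product of the two coefficients.

The constants in (16) and (17) do not depend on $k_0$. For $B$-unit polynomials, the interaction of non-facing ports is therefore at most $C^\ell k(\rho_2/\rho_3)^{2k}$ in modulus. Since $\rho_2<\rho_3$, we can fix $k_0$ so large that, for all $\ell$,

$$|\text{interaction of two non-facing ports}|\le e^{-2\ell}. \tag{18}$$

With $k_0$ fixed, (14) and (16) give $\sup|\mathbf v_{\mathbf e}[F]|\le e^{C_1\ell}$ for every $B$-unit $F$. We put $\delta=e^{-2C_1\ell}/64$.

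**3. The shift register.** Let $\nu=\ell(\ell^2-1)$. Read a string $b\in\{0,1\}^\nu$ as $\ell^2-1$ integers of $\ell$ bits each. Dividing them by $\ell2^\ell$ gives a vector $y_b$ with $|y_b|<1$. Let $F_b\in\mathcal P$ have coordinates $(y_b,\sqrt{1-|y_b|^2})$ in a $B$-orthonormal basis.

These unit vectors have nonnegative coordinates and mutual distances at least $(\ell2^\ell)^{-1}$. Therefore

$$0\le B(F_b,F_{b'})\le1-\gamma\quad(b\ne b'),\qquad\gamma=\frac{4^{-\ell}}{2\ell^2}. \tag{19}$$

Denote the cyclic left shift by $T$, the first bit of $b$ by $b(1)$, and the zero string by $0$. Define

$$\mathbf v_b=\sqrt\delta\,\Big(\mathbf v_{\mathbf e_x}[F_{Tb}]-\mathbf v_{-\mathbf e_x}[F_b]+b(1)\,\mathbf v_{\mathbf e_y}[F_0]-\mathbf v_{-\mathbf e_y}[F_0]\Big).$$

By the choice of $\delta$, $|\mathbf v_b|\le1/2$.

Take any function $\xi:\{0,1\}^\nu\to\{0,1\}$ with $\xi(Tb)=\xi(b)$ and $\xi(0)=0$. Consider an auxiliary dot whose only states are $\sigma\mathbf v_b$, $\sigma=\pm1$, with self-energies

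$$\mathcal E_b=\delta\big[\,b(1)/2+\gamma\,\xi(b)/\nu\,\big]. \tag{20}$$

If only facing ports are kept, a cluster of such dots has energy

$$\frac E\delta=-\sum_{j=i+\mathbf e_x}\sigma_i\sigma_jB(F_{Tb_i},F_{b_j})+\sum_ib_i(1)\Big(\frac12-\sigma_i\sigma_{i+\mathbf e_y}\Big)+\frac\gamma\nu\sum_i\xi(b_i), \tag{21}$$

where $\sigma=0$ on empty sites.

For a string $\hat b$, let $\Gamma(\hat b)$ consist of the row $(1,0),\dots,(\nu,0)$ and of those sites $(j,1)$ for which $\hat b(j)=1$. It has $N\le2\nu$ dots. The terms of the first two sums in (21) are minimal under the following conditions:

- A horizontal bond requires equal signs and $b_j=Tb_i$.
- A dot with an upper neighbour requires $b_i(1)=1$ and the same sign as that neighbour.
- Any other dot requires $b_i(1)=0$.

By (19), violating any condition raises the corresponding term by at least $\gamma$.

All the conditions can be met together. Take all signs positive, the string $T^{j-1}\hat b$ at $(j,0)$, and the zero string in the upper row. The last sum in (21) then contributes $\gamma\xi(\hat b)\le\gamma$. Conversely, the conditions force these strings in the lower row, so the last sum contributes at least $\gamma\xi(\hat b)$ whenever they hold. The minimum energy is consequently

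$$E_*(\hat b)+\delta\gamma\,\xi(\hat b), \tag{22}$$

where $E_*(\hat b)$ does not depend on $\xi$. The shape of the cluster thus selects one value of $\xi$, and the ground-state energy reveals it.

By (18), restoring all non-facing interactions changes any energy by at most $16\binom N2\delta e^{-2\ell}\le32\nu^2\delta e^{-2\ell}$. For large $\ell$ this is below $\delta\gamma/8$, because $e^2>4$.

**4. Realization by a material.** We first replace the fields $\mathbf v_b$ by rapidly oscillating unit fields, as in the relaxation theory of micromagnetics [20]. Identify the $xy$ plane with $\mathbb C$, let $\zeta=e^{i\kappa x}$, and choose distinct small constants $z_b>0$. The field

$$\mathbf u_b=\Big(\sqrt{1-z_b^2}\;\frac{\zeta+v_b}{1+\overline{v_b}\,\zeta}\,,\;z_b\Big)$$

is smooth and has unit length. The fraction is a uniformly convergent power series in $\zeta$ with constant term $v_b$. By the Riemann–Lebesgue lemma, $\mathbf u_b\to\mathbf v_b$ weakly as $\kappa\to\infty$ and $z_b\to0$.

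The interdot kernels are continuous, so all pair energies converge. Fix $\kappa$ and the $z_b$ so that the replacement changes the energy of every configuration on every $\Gamma(\hat b)$ by at most $\delta\gamma/16$.

For the prescribed exchange constant $A$, take

$$f(\mathbf x,\mathbf u)=K\prod_b\big[1-(\mathbf u\cdot\mathbf u_b(\mathbf x))^2\big]+f_0(u_z^2). \tag{23}$$

The product is nonnegative and vanishes exactly at $\mathbf u=\pm\mathbf u_b(\mathbf x)$. Since the numbers $z_b^2$ are distinct, a polynomial $f_0$, independent of $K$, can be chosen so that $\mathcal E(\pm\mathbf u_b)=\mathcal E_b$ for all $b$.

We claim that, as $K\to\infty$, the energy $E_0$ of a fixed cluster tends to the minimum over the states $\pm\mathbf u_b$. These states give an upper bound independent of $K$. The minimizers are therefore bounded in $H^1$, and the average of the product in (23) tends to zero. A subsequence converges weakly in $H^1$ and strongly in $L^2$.

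On each dot the limit takes values in $\{\pm\mathbf u_b(\mathbf x)\}$ almost everywhere. Its $z$ component is an $H^1$ function with finitely many values on a connected domain, and hence is constant. The limit is thus a single field $\pm\mathbf u_b$. The exchange energy is lower semicontinuous, the term with $K$ is nonnegative, and the other terms are continuous in $L^2$. This proves the claim.

For a single dot the claim gives $\inf\mathcal E\to\min_b\mathcal E_b=0$. The constant needed to normalize $f$ therefore tends to zero. Only finitely many clusters are involved, so for large $K$ we obtain a material with

$$\big|E_0(\Gamma(\hat b))-E_*(\hat b)-\delta\gamma\,\xi(\hat b)\big|\le\delta\gamma/4\qquad\text{for all }\hat b. \tag{24}$$

**5. Counting.** There is a constant $C_2$ such that $\delta\gamma/(16\nu)>e^{-C_2\ell}$. Choose $\ell=\lfloor L/C_2\rfloor$. By (24), the materials belonging to two different functions $\xi$ have ground-state energies that differ by at least $\delta\gamma/2>4\varepsilon N$ on some $\Gamma(\hat b)$. They need different descriptions, even at accuracy $2\varepsilon$ per dot.

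The shift has at least $2^\nu/\nu$ orbits, so the family has at least $2^{2^\nu/\nu-1}$ members. Some description therefore has at least

$$2^\nu/\nu-2\ge\exp(cL^3)$$

bits. Since $N\le2\nu\le CL^3$, this proves (B).

To prove (C), we show that a small model yields a short description. Consider an $\varepsilon$-accurate model (8) with $N_c\le L^2$ and an arbitrary self-energy. Accuracy for one dot gives $|\inf E^{\rm self}|\le\varepsilon$. The interaction of a dot with all the others is at most $2SN_c^2$ in modulus. States with self-energy above $4SN_c^2+1$ can thus be discarded without changing $E_0^{\rm net}$.

Round the centers and the moments to fixed $\varepsilon^2$-nets of $\overline\Omega$ and of the unit ball. This changes the interaction by at most $CN_c^2\varepsilon^2\le\varepsilon/2$ per dot. There are at most $(C/\varepsilon^2)^{3N_c}$ rounded moment vectors. For each of them record, within $\varepsilon/2$, the infimum of the self-energy over the retained states rounded to it, or record that there are none. Together with the rounded centers, this is a description of accuracy $2\varepsilon$ and length at most $\exp(CN_cL)$.

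For a network with $N_c,\beta,|w^{(q)}|\le\varepsilon^{-3}$, round instead all its parameters and centers to a sufficiently high fixed power of $\varepsilon$. The exponents in (5) then change by at most $\varepsilon^5$, so each $\psi^{(q)}$ changes by a factor between $e^{-2\varepsilon^5}$ and $e^{2\varepsilon^5}$. The energy per dot changes by $O(\varepsilon^2)$. This gives a description of accuracy $2\varepsilon$ with at most $CQ\varepsilon^{-3}L$ bits.

For small enough $c$, the descriptions arising from $N_c<cL^2$ can serve fewer than a third of the materials in our family. The same holds for those arising from $\ln Q<cL^3$. Any remaining material satisfies (C), and the theorem is proved.

If the accuracy is demanded of all pair interactions, the bound on $N_c$ holds for every material, including a homogeneous one. Indeed, let $F$ and $F'$ run over a $B$-orthonormal basis. Unit fields approximating $\sqrt\delta\,\mathbf v_{\mathbf e_x}[F]$ and $\sqrt\delta\,\mathbf v_{-\mathbf e_x}[F']$ on neighbouring dots have an interaction matrix arbitrarily close to $\delta$ times the $\ell^2\times\ell^2$ identity. Dipoles at $N_c$ fixed centers give a matrix of rank at most $3N_c$. If $3N_c<\ell^2$, some entry is wrong by at least $\delta/(2\ell^2)>\varepsilon$.

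## 5 The application to arrays of mirror-symmetric dots

The annealing runs of [1] showed no clear difference between pure and mixed vortex helicities. Equal helicity has since been observed in arrays of permalloy rectangles [21]. For one dipole per site, ground states can be constructed by reflection [18,19]. We use the same reflection to obtain an identity for structured dots in open clusters.

Let $\mathbf h_i=0$. Suppose the dot lies strictly inside the column $\mathcal C=(-\frac12,\frac12)^2\times\mathbb R$ and is symmetric under $x\to-x$ and $y\to-y$. Define

$$(\Theta_x\mathbf u)(x,y,z)=(u_x,-u_y,-u_z)(-x,y,z),$$

define $\Theta_y$ analogously, and put $\Theta^R=\Theta_x^{R_x}\Theta_y^{R_y}$. We assume that the self-energy is invariant under both operations.

The argument applies to (2), with moment density $\mathbf M=\mathbf u/V_d$. It also applies to a dipole model whose distinct centers are permuted by the mirrors. In that case we spread each dipole uniformly over a tiny ball, which leaves the interdot energies unchanged, and $\mathcal E$ stands for $E^{\rm self}$.

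Let $\Phi[\mathbf M]\in H_0^1(\mathcal C)$ be the potential of one dot that vanishes on the walls of its column:

$$\int\nabla\Phi[\mathbf M]\cdot\nabla\vartheta=4\pi\int\mathbf M\cdot\nabla\vartheta\qquad\text{for all }\vartheta\in H_0^1(\mathcal C). \tag{25}$$

Each mirror operation reverses the magnetic charge. By the method of images, the field in $\mathcal C$ is that of the states $\Theta^R\mathbf M$ placed at all sites $R$. This sum converges absolutely because $S<\infty$. It follows that

$$\frac1{8\pi}\int|\nabla\Phi[\mathbf M]|^2=\mathcal E_{\rm dem}(\mathbf M)+\frac12\sum_{R\ne0}U_R(\mathbf M,\Theta^R\mathbf M).$$

For a cluster, let $\Phi$ equal $\Phi[\mathbf M_i]$ in each occupied column and zero elsewhere. Let $\Psi$ be the true magnetostatic potential, so that the total magnetostatic energy is $\frac1{8\pi}\int|\nabla\Psi|^2$. Testing the equation for $\Psi$ with $\Phi$ and using (25) gives $\int\nabla\Psi\cdot\nabla\Phi=\int|\nabla\Phi|^2$. Therefore

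$$E=\sum_i\mathcal E^*(\mathbf M_i)+\frac1{8\pi}\int|\nabla(\Psi-\Phi)|^2, \tag{26}$$

$$\mathcal E^*(\mathbf M)=\mathcal E(\mathbf M)+\frac12\sum_{R\ne0}U_R(\mathbf M,\Theta^R\mathbf M).$$

Put $e_0=\inf\mathcal E^*$. The energy of the trial state $\mathbf M_i=\Theta^i\mathbf M$ differs from $N\mathcal E^*(\mathbf M)$ only by the missing interactions with sites outside $\Gamma$. Hence

$$0\le E_0-Ne_0\le C\sum_{i\in\Gamma,\;j\notin\Gamma}|i-j|^{-3}. \tag{27}$$

In a disk-shaped cluster, a dot at distance $r$ from the edge contributes $O(1/(1+r))$, so the right side is $O(\sqrt N\ln N)$. The bulk ground-state energy is thus given exactly by a one-dot minimization.

In a dipole model, the last term of (26) also controls the mismatch between neighbours. Take $j=i+\mathbf e_x$. Let $\vartheta\in H^1(\mathcal C)$ vanish on the three walls of column $i$ that are not shared with column $j$. Extend it evenly into column $j$ and by zero elsewhere. Reflecting the integral over column $j$ gives

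$$\int\nabla(\Psi-\Phi)\cdot\nabla\vartheta=Y_\vartheta(\mathbf M_i-\Theta_x\mathbf M_j),\qquad
Y_\vartheta(\mathbf M)=\int_{\mathcal C}(4\pi\mathbf M-\nabla\Phi[\mathbf M])\cdot\nabla\vartheta .$$

Suppose $Y_\vartheta(\mathbf M)=0$ for all such $\vartheta$. Then $\Phi[\mathbf M]$ has zero value and zero normal derivative on the shared wall. By unique continuation it vanishes in $\mathcal C$ outside the tiny balls. Just outside each ball it is a dipole potential plus a function harmonic through the ball, so every dipole vanishes.

Consequently $\sup\{|Y_\vartheta|:\|\nabla\vartheta\|_2\le1\}$ is a norm on the finite-dimensional space of moments, and is equivalent to the Euclidean norm. The same holds for bonds along $\mathbf e_y$. We apply the Cauchy–Schwarz inequality on each pair of adjacent columns. Each column belongs to at most four pairs, so

$$E^{\rm net}\ge Ne_0+c\sum_{\alpha=x,y}\;\sum_{i,\,i+\mathbf e_\alpha\in\Gamma}\|\tilde m_{i+\mathbf e_\alpha}-\Theta_\alpha\tilde m_i\|^2. \tag{28}$$

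Here $c>0$ depends only on the positions of the centers.

The four centers of [1] are permuted by the two mirrors. So are the patterns within each of its four equal-weight classes. Thus (28) applies to that model for all values of its seven parameters.

The circulation $\tau=\sum_n(\mathbf r_n\times\mathbf m_n)_z$, whose sign is the helicity, is invariant under $\Theta_x$ and $\Theta_y$. By (27) and (28), every ground state of a disk-shaped cluster satisfies

$$\sum_{\text{neighbours }i,j}(\tau_i-\tau_j)^2\le C\sqrt N\ln N .$$

For any fixed $\tau_0>0$, the fraction of bonds that join a vortex with $\tau\ge\tau_0$ to a countervortex with $\tau\le-\tau_0$ is therefore $O(\ln N/\sqrt N)$. Mixtures with a positive density of such bonds cannot be ground states of large clusters. This asymptotic statement does not exclude the mixed states found in [1] at $N=193$.

## 6 Conclusions

With the moments (4) and the weights (7), the RBFN model becomes a convergent approximation to micromagnetics with no phenomenological parameters. Its error per dot is bounded independently of the exchange length, the anisotropy and the cluster. The sizes $N_c\asymp\ln^2(1/\varepsilon)$ and $\ln Q\asymp\ln^3(1/\varepsilon)$ are sufficient and, over all materials, necessary. No other architecture can lower the exponent 3 in the description length.

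The results have three limitations. a) The optimality is a worst-case statement. The anisotropies (23) are artificial, and a particular material may admit a much smaller network. b) The constants have not been optimized, and each weight requires a global minimization for one dot. c) The guarantees concern ground states and equilibrium magnetization curves. Hysteresis also depends on internal barriers that the stray field need not reveal, and is not covered.
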